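\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\x}{\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\imat}{\sqrt{-1}}
\newcommand{\tH}{\widetilde H}
\newcommand{\Mun}{M^{\mathrm u}}
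\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\tr}{tr}

\title[$\SL(r,\CC)$-character varieties of torus knots]
{Components and Betti numbers of the \\ $\SL(r,\CC)$-character varieties of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G=\la x,y\,|\,x^n=y^m\ra$ be a torus knot group. For every $r$, we determine the
irreducible components and the Betti numbers of the $\SL(r,\CC)$-character variety of $\G$.
For each $r\geq 3$, this variety is simply connected and determines $\{m,n\}$. On the way we
prove the conjecture of Florentino and Lawton that the character varieties of generalized
torus link groups deformation retract onto their compact counterparts.
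\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Culler and Shalen \cite{CS} made $\SL(2,\CC)$-characters into a tool of $3$-dimensional
topology, and the corresponding varieties have since been computed for many knots. In higher
rank complete descriptions are scarce, and torus knots are the natural place to look for them.

Fix coprime integers $m,n\geq 2$. Let $\G=\la x,y\,|\,x^n=y^m\ra$ be the group of the torus
knot $K_{m,n}$, and let $\cX_r$ be its $\SL(r,\CC)$-character variety. The curve $\cX_2$ is
described in \cite{MO,Mu}. Mu\~noz and Porti \cite{MP} found all the components of $\cX_3$,
showed that $\cX_3$ determines $\{m,n\}$, and counted the components of $\cX_r$ of dimension
$(r-1)^2$. Gonz\'alez-Prieto and Mu\~noz \cite{GM} computed the motive of $\cX_4$ (see
\cite{dA} for $\GL(4,\CC)$), and recorded as open the problem of describing the geometry of
$\cX_r$ for $r\geq4$. For the quotient $\ZZ_n*\ZZ_m$ of $\G$, the possible eigenvalues of
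irreducible representations were found by Adriaenssens and Le Bruyn \cite{AL}, and
$E$-polynomials were computed by Korthauer \cite{Ko}.

Less is known about the topology. The varieties $\cX_r$ are singular and not compact, so
their Betti numbers cannot be read off from their motives. They are connected \cite{MP,FL2}.
Beyond that and the case $r=2$, the only homology computation that we know of is due to
Gonz\'alez-Prieto, Mart\'{\i}nez and Mu\~noz \cite{GMM}, for $r=3$ and $n=2$.

Our main result covers all $r,m,n$. A \emph{dimension vector} is a pair
$\al=(a;b)\in\ZZ_{\geq0}^n\x\ZZ_{\geq0}^m$ with $\sum a_i=\sum b_j\geq 1$. This common sum is its
\emph{size} $|\al|$. We call $\al$ \emph{admissible} if $|\al|=1$, or if the following two
conditions hold: $a_i+b_j\leq|\al|$ for all $i,j$; and, when $|\al|>2$, one of $a,b$ has at least
three non-zero entries. The group $\ZZ_n\x\ZZ_m$ acts by cyclic shifts of $a$ and of $b$. Let
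$\cA$ be a set of representatives for its orbits on admissible vectors, let $S_\al$ be the
stabilizer of $\al$, and put
$$
 \nu_\al=|\al|/|S_\al|,\qquad d_\al=1+|\al|^2-\sum a_i^2-\sum b_j^2 .
$$
Write $(q)_k=(1-q)\cdots(1-q^k)$. There are unique integers $g_{k,j}$ such that
\begin{equation}\label{eqn:g}
 1+\sum_{\al}\frac{(q)_{|\al|}}{\prod_i(q)_{a_i}\prod_j(q)_{b_j}}\,\xi^{|\al|}
 =\prod_{k\geq1}\ \prod_{j,l\geq0}\big(1-q^{j+l}\xi^k\big)^{(-1)^kg_{k,j}},
\end{equation}
where the sum is over all dimension vectors. We shall see that $G_k(q)=\sum_jg_{k,j}q^j$ is a
polynomial with non-negative coefficients.

\begin{theorem}\label{thm:main}
Let $m,n\geq2$ be coprime and let $r\geq2$.
\begin{itemize}
\item Each multiset $\{\al_1,\ldots,\al_s\}$ of elements of $\cA$ with $\sum|\al_i|=r$ gives
exactly $\gcd(\nu_{\al_1},\ldots,\nu_{\al_s})$ irreducible components of $\cX_r$, of dimension
$s-1+\sum d_{\al_i}$. Every component is obtained once. The components and their
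normalizations are described in Theorem \ref{thm:components}.
\item The Poincar\'e polynomial of $\cX_r$ is
$$
 P_t(\cX_r)=1+\frac{t^{r-1}}{mn}\sum_{k\mid r,\ k>1}(-1)^{r-k}\,k\,G_k\big(t^{2r/k}\big).
$$
In particular, the reduced rational homology lies in degrees $r-1,r+1,r+3,\ldots$
\item If $r\geq3$, then $\cX_r$ is simply connected.
\end{itemize}
Moreover, for each fixed $r\geq3$ the variety $\cX_r$ determines $\{m,n\}$.
\end{theorem}

The homology is computed on unitary representations. This is possible by the next theorem,
which was conjectured by Florentino and Lawton (see \cite{FL1} and the introduction of
\cite{FL2}). For torus knots it was known for $\SL(2,\CC)$ \cite{Mu,MM}, and for $\SL(3,\CC)$
when $n=2$ \cite{GMM}.

\begin{theorem}\label{thm:retract}
Let $\G'=\la x_1,\ldots,x_k\,|\,x_1^{n_1}=\cdots=x_k^{n_k}\ra$, with $n_i\geq1$. Let $G$ be a
complex reductive group and $K$ a maximal compact subgroup. Then $\Hom(\G',K)/K$ is a strong
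deformation retract of $\Hom(\G',G)/\!/G$.
\end{theorem}

The components are found in Section \ref{sec:strata}, and $m,n$ are recovered from their
intersections in Section \ref{sec:inters}. Theorem \ref{thm:retract} is proved in Section
\ref{sec:retract}, and the topological part of Theorem \ref{thm:main} in Sections
\ref{sec:flags} and \ref{sec:homology}. We end with examples and with the consequences for
$\GL(r,\CC)$ and $\PGL(r,\CC)$. We do not compute the torsion in the homology of $\cX_r$, nor its
motive.

\medskip
\noindent\textbf{Acknowledgements.} Several ideas are borrowed. The stratification refines
those of \cite{MP,GM}. The use of Kempf--Ness sets for retractions follows \cite{FL1}, where
free products of cyclic groups are treated. The eigenvalue map on unitary characters, and the
projection of $T\backslash\Un(r)/T$ to a simplex, appear in \cite{GMM}. The Atiyah--Bredon
sequence was applied to orbit spaces by Ayzenberg and Masuda \cite{AM}. Lemma \ref{lem:shell}
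combines Bj\"orner's shelling of Coxeter complexes \cite{Bj} with a product modelled on the Segre
product of \cite{BW}. Expansions like (\ref{eqn:g}) are familiar from point counts \cite{MR,Ko}.

\section{Character varieties of torus knots}\label{sec:torus}

For $G$ reductive, $X(\G,G)=\Hom(\G,G)/\!/G$ carries its reduced structure and its analytic
topology. For $K$ compact, $X(\G,K)=\Hom(\G,K)/K$. The points of $\cX_r=X(\G,\SL(r,\CC))$ are
the isomorphism classes of semisimple representations, and its coordinate ring is generated by
traces \cite{LM}. We write a representation as a pair $\rho=(A,B)$ with $A^n=B^m$. Put $N=mn$
and $z=x^n$, which is central in $\G$.

The representations of rank one are the pairs $(t^m,t^n)$, which we identify with $t\in\CC^*$.
So $\det\rho\in\CC^*$ for any $\rho$. The twist $t\cdot\rho=(t^mA,t^nB)$ of a representation of
rank $r$ satisfies
$$
 \det(t\cdot\rho)=t^r\det\rho,\qquad (t\cdot\rho)(z)=t^N\rho(z).
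$$

Let $\al=(a;b)$ have size $r$. Consider the pairs in $\GL(r,\CC)$ with $A^n=B^m=\mathrm{Id}$ such
that the eigenvalue $e^{2\pi\imat\,i/n}$ of $A$ has multiplicity $a_i$ and the eigenvalue
$e^{2\pi\imat\,j/m}$ of $B$ has multiplicity $b_j$. They form a product of two closed conjugacy
classes. Let $M_\al$ be its GIT quotient by $\GL(r,\CC)$. This is a normal irreducible affine
variety. Its open subset $M_\al^*$ of irreducible representations is either empty, or smooth of
dimension
$$
 \Big(r^2-\sum a_i^2\Big)+\Big(r^2-\sum b_j^2\Big)-(r^2-1)=d_\al .
$$
Every unit (invertible regular function) on $M_\al$ is constant. Indeed, a unit on a conjugacy
class pulls back to a function $c\det^k$ on $\GL(r,\CC)$ which is invariant under scalars, so
$k=0$.

The determinant takes a constant value $\delta_\al\in\mu_N$ on $M_\al$. Twisting by
$\zeta\in\mu_N$ gives an isomorphism $M_\al\to M_{\zeta\al}$, where $\mu_N\cong\ZZ_n\x\ZZ_m$ acts
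by the cyclic shifts of the introduction. As $\delta_{\zeta\al}=\zeta^{|\al|}\delta_\al$, the
order of $S_\al\subset\mu_N$ divides $|\al|$. So $\nu_\al$ is an integer.

The next lemma belongs to \cite{AL}. We recall how to get it in the form that we need.

\begin{lemma}\label{lem:admissible}
$M_\al^*$ is non-empty if and only if $\al$ is admissible.
\end{lemma}

\begin{proof}
This is clear for $r=|\al|\leq2$, so let $r\geq3$. If $a_i+b_j>r$, then $A$ and $B$ share an
eigenvector. If $a$ and $b$ have at most two non-zero entries each, then $A,B$ generate the same
algebra as two involutions, and the irreducible representations of the infinite dihedral group
have rank at most $2$. So admissibility is necessary.

Now let $\al$ be admissible. Choose a matrix $c=(c_{ij})$ of non-negative integers with row sums
$a$ and column sums $b$. Let $Q$ be the quiver whose vertices are the $(i,j)$ with $c_{ij}>0$,
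with one arrow $(i,j)\to(i',j')$ whenever $i\neq i'$ and $j\neq j'$. By \cite[Theorem 5.1 and
Lemma 6.1]{AL}, $M_\al^*\neq\emptyset$ if $Q$ has a simple representation of dimension vector
$c$. As $Q$ is symmetric, by \cite{LP} this holds provided that $Q$ is connected, $Q$ is not an
oriented cycle, and each $c_{ij}$ is at most the sum of $c$ over the neighbours of $(i,j)$.

That sum is $r-a_i-b_j+c_{ij}\geq c_{ij}$. In particular every vertex has a neighbour. If $(i,j)$
and $(i',j')$ are neighbours, only $(i,j')$ and $(i',j)$ can lie outside their connected
component. So if $Q$ were disconnected, it would consist of these four vertices, against
admissibility. Finally, a symmetric quiver with at least three vertices is not an oriented cycle.
\end{proof}

\begin{lemma}\label{lem:irred}
Every irreducible representation of $\G$ is of the form $t\cdot\rho$ with $t\in\CC^*$ and
$\rho\in M_\al^*$, for a unique $\al\in\cA$. The pair $(t,\rho)$ is unique up to
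$(t,\rho)\mapsto(\zeta^{-1}t,\zeta\cdot\rho)$, $\zeta\in S_\al$.
\end{lemma}

\begin{proof}
By Schur's lemma $z$ acts as a scalar, and $t$ must be an $N$-th root of it. Changing the root
moves the dimension vector of $\rho$ through its $\mu_N$-orbit.
\end{proof}

\section{Stratification and irreducible components}\label{sec:strata}

The \emph{type} of a semisimple representation is the multiset $\lambda=\{\al_1,\ldots,\al_s\}$
of elements of $\cA$ that Lemma \ref{lem:irred} attaches to its irreducible summands. This gives a
decomposition $\cX_r=\bigsqcup X_\lambda$. For a type $\lambda$, put $r_i=|\al_i|$ and
$$
 W_\lambda=\Big\{t\in(\CC^*)^s\ \Big|\ \prod t_i^{r_i}\delta_{\al_i}=1\Big\},\qquad
 M_\lambda=\prod M_{\al_i},\qquad M_\lambda^*=\prod M_{\al_i}^* .
$$
Consider the morphism
$$
 f_\lambda:W_\lambda\x M_\lambda\to\cX_r,\qquad (t,\rho)\mapsto\bigoplus t_i\cdot\rho_i .
$$
It is invariant under the finite group $H_\lambda$ generated by $\prod S_{\al_i}$, acting as in
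Lemma \ref{lem:irred}, and by the permutations of indices with equal $\al_i$. By that lemma,
$f_\lambda^{-1}(X_\lambda)=W_\lambda\x M_\lambda^*$, and the fibres over $X_\lambda$ are exactly
the $H_\lambda$-orbits in this set.

\begin{lemma}\label{lem:finite}
The morphism $f_\lambda$ is finite. The group $H_\lambda$ has
$\gcd(\nu_{\al_1},\ldots,\nu_{\al_s})$ orbits on the set of components of $W_\lambda$.
\end{lemma}

\begin{proof}
Suppose that $f_\lambda(t,\rho)$ stays in a compact set. Then the eigenvalues of each
$\gamma\in\G$ are bounded. Taking $\gamma=z^{\pm1}$ bounds all $t_i^{\pm1}$, and then every
$\tr\rho_i(\gamma)$ is bounded. So $f_\lambda$ is proper. Being affine, it is finite.

Let $g=\gcd(r_i)$. The character $\chi(t)=\prod t_i^{r_i/g}$ has connected fibres, so $W_\lambda$
has $g$ components, distinguished by the value of $\chi$. The permutations in $H_\lambda$
preserve $\chi$, and a suitable generator of $S_{\al_i}$ multiplies it by
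$e^{2\pi\imat\,\nu_{\al_i}/g}$. So there are $\gcd(g,\nu_{\al_1},\ldots,\nu_{\al_s})$ orbits.
Here $g$ can be omitted, because $\nu_{\al_i}$ divides $r_i$.
\end{proof}

\begin{theorem}\label{thm:components}
The irreducible components of $\cX_r$ are, without repetition, the sets
$$
 C_{\lambda,W}=f_\lambda(W\x M_\lambda),
$$
where $\lambda$ is a type of total size $r$, and $W$ is a component of $W_\lambda$ taken up to
$H_\lambda$. The dimension of $C_{\lambda,W}$ is $s-1+\sum d_{\al_i}$. Its normalization is
$(W\x M_\lambda)/H_W$, where $H_W\subset H_\lambda$ is the stabilizer of $W$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}, these sets are closed, irreducible and of the stated dimension. They
are finitely many and cover $\cX_r$. We check that none is contained in another.

No quotient $t_i/t_j$ with $i\ne j$ is constant on $W$, since the hyperplanes $\sum r_kv_k=0$
and $v_i=v_j$ are different. So $C_{\lambda,W}$ contains a representation $\rho$ with exactly $s$
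irreducible summands, on which $z$ acts by $s$ different scalars. Suppose that
$\rho\in C_{\lambda',W'}$, where $\lambda'$ has $s'$ elements. At any point of
$C_{\lambda',W'}$ there are at least $s'$ summands, and $z$ has at most $s'$ eigenvalues. Hence
$s=s'$ and $\rho\in f_{\lambda'}(W'\x M^*_{\lambda'})$. Therefore $\lambda=\lambda'$, and $W,W'$
are in the same orbit.

Finally, $(W\x M_\lambda)/H_W$ is normal, and its map onto $C_{\lambda,W}$ is finite and
generically injective. So it is the normalization.
\end{proof}

This proves the first item of Theorem \ref{thm:main}. Writing a greatest common divisor as the
sum of Euler's function $\varphi$ over the common divisors, we get the following count.

\begin{corollary}
The number of irreducible components of $\cX_r$ is the coefficient of $\xi^r$ in
$$
 \sum_{d\geq1}\varphi(d)\Big(\prod_{\al\in\cA,\ d\mid\nu_\al}\frac1{1-\xi^{|\al|}}-1\Big).
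$$
\end{corollary}

\begin{remark}
For $s=1$ we get $\nu_\al$ copies of $M_\al$ from an orbit of $N/|S_\al|$ vectors. So any
shift-invariant set of admissible vectors of size $r$ contributes $r/N$ times its cardinality.
This count was obtained in \cite{GM} for $\gcd(r,N)=1$ and for $r\leq4$. For $r=3$ it gives
$\frac3N\binom n3\binom m3$ components of dimension $4$ and $\frac12(n-1)(m-1)(n+m-4)$ of
dimension $2$, as in \cite{MP}. A type with $s>1$ can give several components from rank $4$ on.
For $m,n$ odd, each type made of two vectors of size $2$ gives two.
\end{remark}

\section{Intersection patterns}\label{sec:inters}

The totally reducible representations form the component $X_{TR}\cong\CC^{r-1}$, whose points
are the multisets $\{u_1,\ldots,u_r\}$ in $\CC^*$ with $\prod u_i=1$, see \cite[Section 5]{MP}.
The totally reducible points of $M_\al$ are the multisets $\{\zeta_i\}$ in $\mu_N$ for which the
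$\zeta_i^m$ have multiplicities $a$ and the $\zeta_i^n$ have multiplicities $b$. They form a
non-empty finite set. By Lemma \ref{lem:finite},
\begin{equation}\label{eqn:codim}
 C_{\lambda,W}\cap X_{TR}\ \text{ has pure codimension $r-s$ in } X_{TR}.
\end{equation}

Let $\Omega=\{\zeta\in\mu_N\,|\,\zeta^m\neq1,\ \zeta^n\neq1\}$. It has $(m-1)(n-1)$ elements and
does not contain $\pm1$. Let $r\geq3$. For $s=r-1$, the irreducible components of the
intersections (\ref{eqn:codim}) are the hypersurfaces
$$
 D_\zeta=\big\{\{\zeta u,u,u_3,\ldots,u_r\}\ \big|\ \zeta u^2u_3\cdots u_r=1\big\},
 \qquad\zeta\in\Omega .
$$
At a general point of $D_\zeta$, only $\zeta u$ and $u$ have the same $N$-th power. So
$D_\zeta=D_{\zeta'}$ exactly when $\zeta'=\zeta^{\pm1}$. Since $\zeta\neq\zeta^{-1}$, it also
follows that $u$ is a non-constant unit on the normalization of $D_\zeta$.

\begin{proposition}\label{prop:XTR}
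For $r\geq3$, $X_{TR}$ is the only component $C$ of $\cX_r$ such that:
\begin{enumerate}
\item $C\cong\CC^{r-1}$;
\item for some other component $C'$, the normalization of some irreducible component of
$C\cap C'$ has a non-constant unit.
\end{enumerate}
\end{proposition}

\begin{proof}
We have just seen that $X_{TR}$ has both properties. Let $C=C_{\lambda,W}$ be another component.
There are three cases.

Suppose that $\lambda$ contains two different vectors. The product of the $t_i^N$ over those $i$
with $\al_i=\al_1$ is $H_W$-invariant. It is not constant on $W$, since its vector of exponents
is not proportional to $(r_1,\ldots,r_s)$. So the normalization of $C$ has a non-constant unit,
and (1) fails.

Suppose that $\lambda=\{\al,\ldots,\al\}$ with $s\geq2$ and $|\al|\geq2$. Then $d_\al\geq1$, as
$M_\al$ has both reducible and irreducible points. In $W\x M_\lambda^*$ choose a point with all
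$t_i$ equal and all $\rho_i$ equal. Its stabilizer in $H_W$ is $\frS_s$. The tangent space there
contains $d_\al+1\geq2$ copies of the standard representation, so $\frS_s$ acts faithfully and
without reflections. By the Chevalley--Shephard--Todd theorem the normalization of $C$ is
singular, and (1) fails.

Suppose that $s=1$, so that $C=t_0\cdot M_\al$. Let $C'=C_{\lambda',W'}$. As $z$ is a fixed scalar
on $C$, the set $f_{\lambda'}(\{t\}\x M_{\lambda'})$ meets $C$ for only finitely many $t\in W'$.
When it does, it is contained in $C$, because the eigenvalues of $A$ and $B$ are constant on it.
So each irreducible component of $C\cap C'$ is the image of the normal variety $M_{\lambda'}$,
whose units are constant. Hence (2) fails.
\end{proof}

\begin{corollary}
For each fixed $r\geq3$, the variety $\cX_r$ determines $\{m,n\}$.
\end{corollary}

\begin{proof}
The case $r=3$ is in \cite[Theorem 1.1]{MP}, so let $r\geq4$. By Proposition \ref{prop:XTR}, the
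variety determines $X_{TR}$. The hypersurfaces of $X_{TR}$ that lie in other components are the
$D_\zeta$, and there are $\frac12(m-1)(n-1)$ of them.

Next we count the irreducible subvarieties of codimension $2$ in $X_{TR}$ that lie in a component
of dimension greater than $r-1$. By (\ref{eqn:codim}), such a component has $s\geq r-2$. An
admissible $\al$ of size at most $3$ has $d_\al=|\al|-1$, unless both $a$ and $b$ have three
entries equal to $1$. So the type consists of one vector of the latter kind and $r-3$ vectors of
size $1$. The subvarieties are therefore
$$
 D_\Theta=\big\{\,u\Theta\cup\{u_4,\ldots,u_r\}\in X_{TR}\big\},
$$
where $\Theta\subset\mu_N$ has three elements with pairwise quotients in $\Omega$. They are
irreducible since $r\geq4$. A general point of $D_\Theta$ determines the $\mu_N$-orbit of
$\Theta$. There are $6\binom n3\binom m3$ such sets $\Theta$, and $\mu_N$ acts freely on them,
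because $\Omega$ contains no cube root of unity. So the count is
$\frac16(m-1)(n-1)(m-2)(n-2)$.

We now know $(m-1)(n-1)$ and $(m-2)(n-2)$, and hence $m+n$ and $mn$.
\end{proof}

\section{Retraction onto the compact character variety}\label{sec:retract}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Embed $G$ in $\SL(V)$, for a Hermitian space $V$, so that $G$ is closed under adjoints and
$K=G\cap\SU(V)$. Then $G=\exp(\mathfrak p)K$, with $\mathfrak p=\imat\,\mathfrak k$. A
representation is a tuple $\rho=(A_1,\ldots,A_k)$, with $\|\rho\|^2=\sum\tr(A_iA_i^*)$. Let $\cK$
be the set of representations which have minimal norm in their $G$-orbit. We use two facts from
Kempf--Ness theory \cite{KN,Sc}. The map $\cK/K\to X(\G',G)$ is a homeomorphism. The stabilizer
$G_\rho$ of any $\rho\in\cK$ is the complexification of $K_\rho$, so it is closed under adjoints.
Note that $\Hom(\G',K)\subset\cK$, since $\tr(AA^*)\geq\dim V$ on $\SL(V)$.

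It is thus enough to find a $K$-equivariant homotopy $\cK\x[0,2]\to\Hom(\G',G)$ which starts at
the inclusion, ends in $\Hom(\G',K)$, and is stationary on $\Hom(\G',K)$. It need not stay in
$\cK$: composing with the quotient map, it descends to $(\cK/K)\x[0,2]\to X(\G',G)$. We build it
in two steps.

Let $\rho\in\cK$ and $P=A_i^{n_i}$. Then $P\in G_\rho$, so $P^*\in G_\rho$. Hence
$H=\frac12\log(PP^*)\in\mathfrak p$ commutes with every $A_i$. For $0\le t\le1$, the matrices
$$
 A_i\exp(-tH/n_i)
$$
define a representation, because their $n_i$-th powers all equal $P\exp(-tH)$. At $t=1$ this
power is the unitary part of $P$, which lies in $K$.

Now let $(A_1,\ldots,A_k)$ be any representation with $P=A_i^{n_i}\in K$. The symmetric space
$G/K$ is a Hadamard manifold, and $P$ fixes its base point $o$. So $A_i$ permutes cyclically the
list $o,A_io,\ldots,A_i^{n_i-1}o$. The centre of mass of this list, that is, the unique point
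minimizing the sum of the squared distances to its members, depends continuously on $A_i$. Write
it as $\exp(Y_i)o$, with $Y_i\in\mathfrak p$. It is fixed by $A_i$, and hence by $P$. As $P\in K$,
this means that $PY_iP^{-1}=Y_i$. Therefore the matrices
$$
 \exp(-tY_i)\,A_i\exp(tY_i)
$$
have $n_i$-th power $P$ and define a representation. At $t=1$ they fix $o$, so they lie in $K$.

Both steps are continuous and $K$-equivariant. If all $A_i\in K$, then $H=0$ and $Y_i=0$.
\end{proof}

\section{Torus quotients of flag manifolds}\label{sec:flags}

From now on, homology and cohomology have rational coefficients. We say that a graded vector
space is \emph{$p$-even} if it is concentrated in degrees $p,p+2,p+4,\ldots$ The unitary
representations in $M_\al$ form the connected compact space
$$
 \Mun_\al=\Un(a)\backslash\Un(r)/\Un(b),\qquad r=|\al|,\quad \Un(a)=\prod\Un(a_i).
$$
In this section we study its homology. Let $T\subset\Un(r)$ be the diagonal torus. The group
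$\frS_r\x\frS_r$ acts on $Z_r=T\backslash\Un(r)/T$ by permuting rows and columns.

\begin{lemma}\label{lem:weyl}
For any compositions $a,b$ of $r$, we have
$H^*(\Un(a)\backslash\Un(r)/\Un(b))\cong H^*(Z_r)^{\frS_a\x\frS_b}$, where
$\frS_a=\prod\frS_{a_i}$.
\end{lemma}

\begin{proof}
Let $K=\Un(a)\x\Un(b)$ act on $\Un(r)$, and let $\cN\subset K$ be the normalizer of $T\x T$. The
right hand side is $H^*(\Un(r)/\cN)$. The fibres of $\Un(r)/\cN\to\Un(r)/K$ are quotients of the
$\QQ$-acyclic closed manifold $\cN\backslash K$ by compact subgroups of $K$. By Oliver's theorem
\cite{Ol}, the quotient of a $\QQ$-acyclic compact manifold by a smooth action of a compact Lie
group is $\QQ$-acyclic. The Vietoris--Begle theorem gives the result.
\end{proof}

We shall use the following spectral sequence twice. Suppose that each simplex $\sigma$ of a finite
simplicial complex carries a compact polyhedron $F_\sigma$, with compatible maps
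$F_\sigma\to F_\tau$ for the faces $\tau$ of $\sigma$. Let $F$ be obtained by gluing the spaces
$\sigma\x F_\sigma$ along these maps. The filtration by skeleta gives
\begin{equation}\label{eqn:ss}
 E^1_{i,j}=\bigoplus_{\dim\sigma=i}H_j(F_\sigma)\ \Longrightarrow\ H_{i+j}(F),
\end{equation}
where $d^1$ is the alternating sum of the face maps.

Let $V=V_1\oplus\cdots\oplus V_s$ be an orthogonal sum of non-zero Hermitian spaces. The torus
$T^s=(S^1)^s$ acts on $V$ by scalars on each summand, and so on the manifold $\Fl(V)$ of complete
flags. Let $Z^c(V)\subset\Fl(V)/T^s$ be the closed set of orbits whose stabilizer has dimension
at least $c$. Thus $Z^1(V)$ is the whole quotient, and $Z^c(V)$ is empty exactly when $c>s$.

\begin{proposition}\label{prop:parity}
For $1\leq c\leq s$, the reduced cohomology $\tH^*(Z^c(V))$ is $(s-c)$-even.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, the case $\dim V=1$ being trivial. Put $Z=Z^c(V)$ and $p=s-c$.
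Taking the line $\ell$ of a flag gives a map $f:Z\to\PP(V)/T^s$. The target is the join of the
spaces $\PP(V_j)$. It is the union of the strata
$$
 B_J\cong\RR^{|J|-1}\x\prod_{j\in J}\PP(V_j),\qquad\emptyset\neq J\subset\{1,\ldots,s\},
$$
where $J$ is the set of summands on which $\ell$ has non-zero projection. The group
$\prod\GL(V_j)$ commutes with $T^s$ and is transitive on $B_J$, so $f$ is a fibre bundle over the
simply connected space $B_J$.

We first find the fibres. Let $V_J=\bigoplus_{j\in J}V_j$. The stabilizer of $\ell$ consists of
the elements of $T^s$ whose coordinates in $J$ are equal. It acts by scalars on the summands of
$$
 \ell^\perp=(V_J\cap\ell^\perp)\oplus\bigoplus_{i\notin J}V_i .
$$
There are three possibilities.
\begin{itemize}
\item If $\dim V_J\geq2$, the fibre is $Z^c(\ell^\perp)$, with $s-|J|+1$ summands.
\item If $\dim V_J=1$ and $c\geq2$, the fibre is $Z^{c-1}(\ell^\perp)$, with $s-1$ summands.
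\item If $\dim V_J=1$ and $c=1$, the fibre is $Z^1(\ell^\perp)$, with $s-1$ summands. In this case
$J=\{j\}$ and $B_J$ is a point. We call $j$ \emph{exceptional} and denote the fibre by $F_j$.
\end{itemize}
So the image of $f$ is $B=\bigcup_{|J|\leq p+1}B_J$. By induction, in the first two cases the
reduced cohomology of a non-empty fibre is $(p-|J|+1)$-even.

Next, $\tH_*(B)$ is $p$-even. To see this, apply (\ref{eqn:ss}) to the $p$-skeleton of the simplex
on $\{1,\ldots,s\}$, with the spaces $\prod_{j\in J}\PP(V_j)$ and the projections between them.
The augmented $E^1$ term splits into a sum over the subsets $I\subset\{1,\ldots,s\}$. The summand
for $I$ is the tensor product of $\bigotimes_{i\in I}\tH_*(\PP(V_i))$ with the complex spanned by
the $J\supset I$ with $|J|\leq p+1$. This is the augmented chain complex of a skeleton of a
simplex, so it has homology only for $|J|=p+1$. The claim follows.

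Let $\cC$ be the cone of $\QQ_B\to Rf_*\QQ_Z$. Its stalks compute the reduced cohomology of the
fibres, and there is an exact sequence
$$
 \tH^k(B)\to\tH^k(Z)\to H^k(B,\cC).
$$
As $H_c^*(B_J)$ is $(|J|-1)$-even, $H^*_c(B_J,\cC)$ is $p$-even for every non-exceptional stratum.
So the same holds for the union of these strata, which is open in $B$. Let $u\in\tH^k(Z)$ with
$k\notin\{p,p+2,\ldots\}$. It follows that $u=0$ provided that $u|_{F_j}=0$ for every exceptional
$j$. It remains to prove this.

Let $j$ be exceptional, let $i\neq j$, and take unit vectors $e_j\in V_j$ and $e\in V_i$. Let
$R_\theta$, $0\leq\theta\leq\pi/2$, be the rotation of their plane which carries $e_j$ to $e$. It
commutes with the subtorus $\{t_i=t_j\}$, and this subtorus has the same orbits as $T^s$ on the
flags with $\ell=V_j$. So $R_\theta$ defines a homotopy from the inclusion $\iota_j:F_j\to Z$ to a
map into the fibre of $f$ over $[e]$.

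If we can choose $i$ with $\dim V_i\geq2$, that fibre has $p$-even reduced cohomology, and so
$u|_{F_j}=0$. Otherwise $V=\CC^s$, and $R_{\pi/2}$ is the transposition $(ij)$ up to an element of
$T^s$. Hence $\iota_j\simeq\iota_i\circ(ij)$. For distinct $i,j,l$ we get
$$
 \iota_j\simeq\iota_j\circ(lj)(il)(ij)=\iota_j\circ(il).
$$
So $u|_{F_j}$ is invariant under the row permutations of $F_j=Z_{s-1}$. By Lemma \ref{lem:weyl},
with $a=(s-1)$ and $b=(1,\ldots,1)$, these invariants are the cohomology of a point. Therefore
$u|_{F_j}=0$.
\end{proof}

\begin{corollary}\label{cor:product}
The space $\tH_*(\Mun_\al)$ is $(|\al|-1)$-even. The direct sum map
$\Mun_\al\x\Mun_\beta\to\Mun_{\al+\beta}$ is zero on homology of positive degree.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:weyl} and Proposition \ref{prop:parity}, since
$Z_r=Z^1(\CC\oplus\cdots\oplus\CC)$. The degrees in $\tH_*(\Mun_\al)\otimes\tH_*(\Mun_\beta)$ have
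the parity of $|\al|+|\beta|$, so this summand maps to zero. On $\tH_*(\Mun_\al)\otimes
H_0(\Mun_\beta)$, the map is induced by adding any fixed point of $\Mun_\beta$, which we take
totally reducible. It then factors through $\tH_*(\Mun_{\al'})$ with $|\al'|=|\al|+1$, and so it
vanishes by parity. The remaining summand is symmetric.
\end{proof}

We record the Betti numbers of $\Mun_\al$ in the polynomial
$$
 e_\al(q)=1+(-1)^{|\al|-1}\sum_{j\geq0}\dim\tH_{|\al|-1+2j}(\Mun_\al)\,q^j .
$$

\begin{proposition}\label{prop:E}
Each $G_k$ is a polynomial with non-negative coefficients, and
$$
 E(\xi):=1+\sum_\al e_\al(q)\,\xi^{|\al|}
 =\prod_{k\geq1}\prod_{j\geq0}\big(1-q^j\xi^k\big)^{(-1)^kg_{k,j}} .
$$
\end{proposition}

\begin{proof}
Write $Z^c=Z^c(\CC\oplus\cdots\oplus\CC)\subset Z_r$, and let $Y^c$ be its preimage in
$Y=\Un(r)/T$. By Proposition \ref{prop:parity}, the restrictions $\tH^*(Z^c)\to\tH^*(Z^{c+1})$
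vanish for $c<r$. So there are short exact sequences
$$
 0\to\tH^{*-1}(Z^{c+1})\to H^*(Z^c,Z^{c+1})\to\tH^*(Z^c)\to0 .
$$
Hence $H^*(Z^c,Z^{c+1})$ is $(r-c)$-even, and we can splice them into an exact sequence
\begin{multline}\label{eqn:seq1}
 0\to H^*(\mathrm{pt})\to H^*(Z^r)\to H^{*+1}(Z^{r-1},Z^r)\to\cdots\\
 \cdots\to H^{*+r-1}(Z^1,Z^2)\to\tH^{*+r-1}(Z_r)\to0 .
\end{multline}
On the other hand, $Y^c$ is the union of the $T$-orbits of dimension at most $r-c$, and $H_T^*(Y)$
is free over $H^*(BT)$. Under this hypothesis, the theorem of Atiyah and Bredon \cite{Br1,AFP}
states that the sequence of connecting maps
\begin{equation}\label{eqn:seq2}
 0\to H_T^*(Y)\to H_T^*(Y^r)\to H_T^{*+1}(Y^{r-1},Y^r)\to\cdots\to H_T^{*+r-1}(Y^1,Y^2)\to0
\end{equation}
is exact. Both sequences are $(\frS_r\x\frS_r)$-equivariant. We apply to them the exact functor
$$
 \cS(U)=\big(U\otimes(\QQ^n)^{\otimes r}\otimes(\QQ^m)^{\otimes r}\big)^{\frS_r\x\frS_r}
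 \cong\bigoplus_{|\al|=r}U^{\frS_a\x\frS_b}.
$$

Attach to a unitary matrix the bipartite graph on its rows and columns whose edges are the
non-zero entries. The dimension of its stabilizer is the number of connected components of this
graph, and each component is a square unitary block. Let $Z_k^\circ\subset Z_k$ be the open set of
matrices with connected graph. Then $Z^c-Z^{c+1}$ is the quotient, by the free action of $\frS_c$
which reorders the blocks, of
$$
 \bigsqcup_{k_1+\cdots+k_c=r}(\frS_r\x\frS_r)\x_{\prod(\frS_{k_i}\x\frS_{k_i})}
 \prod Z_{k_i}^\circ .
$$
Put $L_k=\cS(H_c^*(Z_k^\circ))$ and $L=\bigoplus L_k$, where $L_k$ is given size $k$. By Frobenius
reciprocity, $\cS$ turns the inductions above into tensor products. So $\cS(H^*(Z^c,Z^{c+1}))$ is
the part of size $r$ in the $c$-th graded symmetric power of $L$.

The space $L_k$ is finite-dimensional and $(k-1)$-even. Let $\gamma_{k,j}$ be its dimension in
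degree $k-1+2j$. A product of $c$ elements of degrees $k_i-1+2j_i$ has degree $r-c+2\sum j_i$. So,
taking the Euler characteristic of (\ref{eqn:seq1}) for $*=2j$, multiplying by $q^j\xi^r$ and
adding up, we obtain
$$
 E(\xi)=\prod_{k,j}\big(1-q^j\xi^k\big)^{(-1)^k\gamma_{k,j}} .
$$

On the preimage of $Z_k^\circ$ in the flag manifold, the scalars act trivially and the diagonal
torus of $\SU(k)$ acts with finite stabilizers. So the compactly supported equivariant cohomology
of this preimage is $H_c^*(Z_k^\circ)\otimes H^*(BS^1)$, with $\frS_k\x\frS_k$ acting trivially on
the second factor. Hence the same computation applies to (\ref{eqn:seq2}), with
$L\otimes H^*(BS^1)$ in place of $L$. It gives
$$
 1+\sum_{r\ge1,\,j\ge0}\dim\cS(H_T^{2j}(Y))\,q^j\xi^r
 =\prod_{k,j,l}\big(1-q^{j+l}\xi^k\big)^{(-1)^k\gamma_{k,j}} .
$$
Finally, $H_T^*(Y)^{\frS_a\x\frS_b}=H^*(B\Un(a))\otimes_{H^*(B\Un(r))}H^*(B\Un(b))$, and both
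factors are free over $H^*(B\Un(r))$. Its Poincar\'e series is thus
$(q)_r/\prod(q)_{a_i}\prod(q)_{b_j}$. Comparing with (\ref{eqn:g}), we get $\gamma_{k,j}=g_{k,j}$.
\end{proof}

\section{Homology of the character variety}\label{sec:homology}

By Theorem \ref{thm:retract}, $\cX_r$ is homotopy equivalent to $\cY_r=X(\G,\SU(r))$. We study the
eigenvalue map $\pi:\cY_r\to\Sigma$, where $\Sigma$ is the space of pairs $([A],[B])$ of conjugacy
classes of $\SU(r)$ such that $[A^n]=[B^m]$.

Let $\mathfrak t=\{\theta\in\RR^r\,|\,\sum\theta_i=0\}$, extend coordinates by
$\theta_{i+r}=\theta_i+1$, and put $\mathbf e(\theta)=\diag(e^{2\pi\imat\,\theta_i})$. The
conjugacy classes of $\SU(r)$ are parametrized by the simplex
$$
 \Delta=\{\theta\in\mathfrak t\ |\ \theta_i\leq\theta_{i+1}\text{ for all }i\}.
$$
Its barycentric coordinates are $\theta_{i+1}-\theta_i$, so its vertices are labelled by
$i\in\ZZ_r$. The hyperplanes $\theta_i-\theta_j\in\ZZ$ triangulate $\mathfrak t$ into alcoves, and
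the affine Weyl group folds $\mathfrak t$ onto $\Delta$. This gives each vertex a \emph{colour} in
$\ZZ_r$, and every alcove has one vertex of each colour. Both $n\Delta$ and $m\Delta$ are
subcomplexes. Write $A=\mathbf e(u/n)$ and $B=\mathbf e(v/m)$, with $u\in n\Delta$ and
$v\in m\Delta$. Then $[A^n]=[B^m]$ means that $u$ and $v$ fold to the same point. So $\Sigma$ is a
pure simplicial complex of dimension $r-1$. Its simplices are the pairs formed by a simplex of
$n\Delta$ and a simplex of $m\Delta$ with the same set of colours.

\begin{lemma}\label{lem:shell}
The complex $\Sigma$ is shellable.
\end{lemma}

\begin{proof}
For an alcove $C$ and $J\subset\ZZ_r$, let $C_J$ be the face with colour set $J$. Let $D(C)$ be the
set of colours $i$ such that the wall of $C$ opposite to the vertex of colour $i$ separates $C$
from $\Delta$. We use the following standard facts on Coxeter complexes \cite{Bj}. Among the
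alcoves containing $C_J$ there is a unique one closest to $\Delta$. It lies on a minimal gallery
from $\Delta$ to $C$, and it equals $C$ if and only if $J\supset D(C)$.

A minimal gallery crosses each hyperplane at most once, so this closest alcove lies in $n\Delta$
whenever $C$ does. Order the alcoves of $n\Delta$ by non-decreasing distance to $\Delta$. Then $C$
is the first one containing $C_J$ if and only if $J\supset D(C)$. Do the same for $m\Delta$, and
order the facets $(C,C')$ of $\Sigma$ lexicographically. The facets containing $(C_J,C'_J)$ form a
product set, so $(C,C')$ is the first of them if and only if $J\supset D(C)\cup D(C')$. Thus the
new faces of each facet have a unique minimal element, which is the definition of a shelling.
\end{proof}

Hence $\Sigma$ is homotopy equivalent to a wedge of $(r-1)$-spheres, and it is Cohen--Macaulay.
For $\Lambda\subset\ZZ_r$, let $\Sigma_\Lambda$ be the subcomplex of simplices with colours in
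$\Lambda$. By Stanley's theorem on balanced complexes \cite{St}, $\Sigma_\Lambda$ is again
Cohen--Macaulay. This means that the link in $\Sigma_\Lambda$ of any simplex, including the empty
one, has reduced homology only in its top dimension.

Now we describe the fibres of $\pi$. We think of a colour $i$ as a cut between the positions $i$
and $i+1$ of the cycle $\ZZ_r$. A set $J$ of $s\geq1$ colours cuts the cycle into $s$
\emph{blocks}. Choose an integer $h$ whose class lies in $J$, and lift the blocks to consecutive
intervals $I_1,\ldots,I_s$ which partition $\{h+1,\ldots,h+r\}$. For $\theta$ in the face
$\Delta_J$, the coordinate $\theta_i$ has a constant value $\vartheta_l$ for $i\in I_l$, and
$\sum|I_l|\vartheta_l=h$.

\begin{lemma}\label{lem:fibres}
Given $J$ and $h$, the simplices $\sigma$ of $\Sigma$ with colour set $J$ correspond to the tuples
$(\al_1,\ldots,\al_s)$ of dimension vectors with $|\al_l|=|I_l|$ and
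\begin{equation}\label{eqn:det}
 e^{2\pi\imat\,h/N}\prod\delta_{\al_l}=1 .
\end{equation}
The space $\cY_r$ is obtained by gluing the spaces $\sigma\x F_\sigma$, with
$F_\sigma\cong\prod\Mun_{\al_l}$. Up to twists by $\mu_N$, the face map which removes a cut is the
direct sum on the two adjacent blocks and the identity on the others.
\end{lemma}

\begin{proof}
Let $\theta$ be interior to $\Delta_J$. The numbers $e^{2\pi\imat\,\vartheta_l}$ are distinct.
Decomposing into the eigenspaces of $z$, a unitary representation in which $z$ is conjugate to
$\mathbf e(\theta)$ is written uniquely as
\begin{equation}\label{eqn:blocks}
 \bigoplus_{l=1}^s e^{2\pi\imat\,\vartheta_l/N}\cdot\rho_l,\qquad
 \rho_l\in\Mun_{\al_l},\quad|\al_l|=|I_l| .
\end{equation}
Its determinant is the left hand side of (\ref{eqn:det}). Giving the $\al_l$ is the same as giving
the eigenvalues of $A$ and $B$, that is, a point of $\Sigma$ over $\theta$. This proves the first
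claim.

Let $F_\sigma$ be the fibre of $\pi$ over the barycentre of $\sigma$. Formula (\ref{eqn:blocks})
makes sense on the closed face $\Delta_J\cong\sigma$, and defines a continuous map
$\sigma\x F_\sigma\to\cY_r$ over $\Sigma$. It is bijective over the interior of $\sigma$. It twists
each block by an amount that depends only on the change in $\vartheta_l$, so it does not depend on
$h$. Over a face $\tau$ it therefore factors through a map $F_\sigma\to F_\tau$, which adds up the
blocks that merge, and these maps are compatible. We get a continuous bijection from the compact
glued space to the Hausdorff space $\cY_r$, which is a homeomorphism.
\end{proof}

\begin{proposition}\label{prop:homology}
For $r\geq2$, the space $\tH_*(\cY_r)$ is $(r-1)$-even, and
\begin{equation}\label{eqn:euler}
 1+(-1)^{r-1}\sum_{j\geq0}\dim\tH_{r-1+2j}(\cY_r)\,q^j
 =\sum_{\sigma}(-1)^{\dim\sigma}\prod_l e_{\al_l}(q),
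\end{equation}
where $\sigma$ runs over the non-empty simplices of $\Sigma$.
\end{proposition}

\begin{proof}
We apply (\ref{eqn:ss}) to Lemma \ref{lem:fibres}. Writing $H_*=\QQ\oplus\tH_*$ for each block, we
have
$$
 E^1=\bigoplus_{(\sigma,P)}\ \bigotimes_{l\in P}\tH_*(\Mun_{\al_l}),
$$
where $P$ is a set of blocks of $\sigma$, which we call \emph{marked}. By Corollary
\ref{cor:product}, removing a cut at an end of a marked block gives the zero map. Removing any
other cut merges two unmarked blocks, and maps the summand isomorphically onto the summand of that
face with the same marked blocks.

For $P=\emptyset$ we get the chain complex of $\Sigma$. Apart from $H_0=\QQ$, its homology is in
degree $r-1$.

For $P\neq\emptyset$, let $\tau$ be the face of $\sigma$ whose cuts are the ends of the marked
blocks. The differential $d^1$ preserves $(\tau,P)$, so the rest of $E^1$ is a direct sum of
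complexes indexed by these pairs. Let $\Lambda$ be the set of colours which are not interior to a
marked block, so that
$$
 |\Lambda|=r-\sum_{l\in P}(|\al_l|-1).
$$
The simplices that occur for $(\tau,P)$ are those of $\Sigma_\Lambda$ which contain $\tau$. Use
$F_\sigma\to F_\tau$ to identify their marked factors with those of $\tau$. Then the complex is the
tensor product of $\bigotimes_{l\in P}\tH_*(\Mun_{\al_l})$ with the shifted augmented chain complex
of the link of $\tau$ in $\Sigma_\Lambda$. So it has homology only for $\dim\sigma=|\Lambda|-1$.
If the marked classes have degrees $|\al_l|-1+2j_l$, the total degree there is
$$
 |\Lambda|-1+\sum_{l\in P}(|\al_l|-1+2j_l)=r-1+2\sum j_l .
$$

Thus $E^2$ is $(r-1)$-even, except for $E^2_{0,0}=\QQ$, which survives. So the spectral sequence
degenerates at $E^2$. To get (\ref{eqn:euler}), give the classes above the weight $q^{\sum j_l}$,
which $d^1$ preserves, and equate the weighted Euler characteristics of $E^2$ and $E^1$.
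\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
To evaluate (\ref{eqn:euler}), consider the pairs $(\sigma,h)$ such that $0\leq h<rN$ and the class
of $h$ is a colour of $\sigma$. A simplex with $s$ colours occurs in $sN$ pairs. By Lemma
\ref{lem:fibres}, the pairs correspond to the data $(h;\al_1,\ldots,\al_s)$ with $\sum|\al_l|=r$
that satisfy (\ref{eqn:det}). For any tuple $(\al_1,\ldots,\al_s)$, condition (\ref{eqn:det}) fixes
$h$ modulo $N$, so it holds for exactly $r$ values of $h$. Hence the right hand side of
(\ref{eqn:euler}) equals
$$
 \frac rN\sum_{s\geq1}\frac{(-1)^{s-1}}{s}\sum_{|\al_1|+\cdots+|\al_s|=r}\ \prod_le_{\al_l}(q).
$$
This is $r/N$ times the coefficient of $\xi^r$ in $\log E(\xi)$. By Proposition \ref{prop:E}, it
equals
$$
 \frac1N\sum_{k\mid r}(-1)^{k-1}k\,G_k(q^{r/k}).
$$
The term $k=1$ is $1$, since $G_1=N$ by (\ref{eqn:g}). Putting $q=t^2$, we obtain the formula for
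$P_t(\cX_r)$.

Finally, $\Mun_\al$ is the quotient of the simply connected manifold $\Un(|\al|)/\Un(b)$ by a
connected compact Lie group, so it is simply connected \cite[II.6.3]{Br2}. Thus
$\pi:\cY_r\to\Sigma$ is a surjection of compact polyhedra whose fibres are simply connected
polyhedra. By Smale's theorem \cite{Sm}, such a map induces an isomorphism of fundamental groups.
For $r\geq3$, the complex $\Sigma$ is simply connected by Lemma \ref{lem:shell}.
\end{proof}

\section{Examples}\label{sec:examples}

Write $n_k=\binom nk$ and $m_k=\binom mk$. Expanding (\ref{eqn:g}) gives $G_2=n_2m_2$ and
\begin{align*}
 G_3={}&n_3m_3(q+4)+2(n_3m_2+n_2m_3),\\
 G_4={}&n_4m_4(q^3+6q^2+20q+33)+3(n_4m_3+n_3m_4)(q^2+5q+11)\\
 &+(n_4m_2+n_2m_4)(q+6)+9n_3m_3(q+3)+3(n_3m_2+n_2m_3).
\end{align*}
So $P_t(\cX_2)=1+\frac12(n-1)(m-1)t$, in accordance with \cite{Mu}. In rank $3$,
$$
 P_t(\cX_3)=1+(c_2+4c_4)t^2+c_4t^4,
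$$
where $c_2=\frac12(n-1)(m-1)(n+m-4)$ and $c_4=\frac1{12}(n-1)(n-2)(m-1)(m-2)$. This agrees with
the homology found in \cite{GMM} for $n=2$, and with the Euler characteristic found there for $m,n$
odd. For the knot $K_{4,3}$ we get $P_t(\cX_4)=1+74t^3+18t^5+t^7$.

For the trefoil, the left hand side of (\ref{eqn:g}) at $q=0$ is $(1+2\xi)/(1-\xi)^4$. Hence, for
all $r\ge2$,
$$
 \dim H_{r-1}(\cX_r)=\tfrac13\big(2^{r-1}+(-1)^r\big).
$$
So the vanishing below degree $r-1$ in Theorem \ref{thm:main} is sharp.

\begin{remark}
The retraction of Section \ref{sec:retract} takes $M_\al$ onto $\Mun_\al$, so
$\chi(M_\al)=e_\al(1)$. Decomposing into irreducible summands and using Proposition \ref{prop:E},
we get $\sum_{|\al|=k}\chi(M_\al^*)=(-1)^{k-1}G_k(1)$. For $k=4$ this agrees with the motive in the
arXiv version of \cite{GM}, except in one term. For the multiplicities $(2,1,1;2,1,1)$, the
polynomial printed there gives $\chi=-6$, whereas $G_4$ gives $-4$.

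We sketch a separate check of the value $-4$, which is not used elsewhere. Fix three eigenvalues
for each of $A,B$, and require two given ones of each to be simple. Such irreducible pairs
correspond to the simple representations of dimension $(1,1,1,1)$ of the doubled $4$-cycle. Their
moduli space has $\chi=0$, as one sees by scaling the arrows. It is the union of the $M_\al^*$ with
multiplicities $(1,1;1,1)$, $(1,1,1;1,1,1)$ and $(2,1,1;2,1,1)$, and the first two have $\chi=-1$
and $\chi=5$ by \cite{MP}.
\end{remark}

\section{Character varieties for $\GL(r,\CC)$ and $\PGL(r,\CC)$}\label{sec:GL}

Let $\tilde\cX_r=X(\G,\GL(r,\CC))$ and $\bar\cX_r=X(\G,\PGL(r,\CC))$. By \cite[Section 4]{MP},
$\bar\cX_r\cong\cX_r/\mu_r$ and $\tilde\cX_r\cong(\cX_r\x\CC^*)/\mu_r$, where $\mu_r$ acts on
$\cX_r$ by twisting.

\begin{corollary}
Let $r\geq 2$.
\begin{itemize}
\item The irreducible components of $\bar\cX_r$, and those of $\tilde\cX_r$, are in bijection with
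the types $\{\al_1,\ldots,\al_s\}$ of total size $r$. Their dimensions are $s-1+\sum d_{\al_i}$ and
$s+\sum d_{\al_i}$, respectively.
\item The space $\tH_*(\bar\cX_r)$ is $(r-1)$-even, and $P_t(\tilde\cX_r)=(1+t)P_t(\bar\cX_r)$.
\end{itemize}
\end{corollary}

\begin{proof}
Twisting by $\zeta\in\mu_r$ preserves the type. In the notation of Lemma \ref{lem:finite}, it
multiplies $\chi$ by $\zeta^{r/g}$, so $\mu_r$ is transitive on the components of $W_\lambda$. This
gives the first item. The second follows by taking $\mu_r$-invariants in homology, since $\mu_r$
acts trivially on $H_*(\CC^*)$.
\end{proof}

\end{document}
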